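# A Short Proof of the Lifshits–Weber Bounds for Random Dirichlet Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Lifshits and Weber estimated the expected supremum over $t\in\mathbf R$ of $\big|\sum\varepsilon_n n^{-\sigma-it}\big|$, where the $\varepsilon_n$ are independent signs, $0\le\sigma<1/2$, and $n\le N$ runs over the integers composed of the first $\tau$ primes. We give a short elementary proof of their theorem. The contraction lemma for Rademacher sums turns the polynomial into a linear form, whose maximum is explicit. This yields the single upper bound $C_\sigma N^{1/2-\sigma}(\tau/\log 2\tau)^{1/2}$, which contains their three upper bounds and closes the logarithmic gaps in their result.*

*AMS Subject Classification:* Primary 30B50; Secondary 60G17, 11N25.

*Keywords:* Dirichlet polynomials, Rademacher random variables, contraction lemma.

## 1. Introduction and main results

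Let $p_1<p_2<\dots$ be the primes, and let $P^+(n)$ be the largest prime factor of $n$, with $P^+(1)=1$. For integers $N\ge2$ and $1\le\tau\le\pi(N)$, put
$$\mathcal E_\tau=\{2\le n\le N:\ P^+(n)\le p_\tau\}.$$
Fix $0\le\sigma<1/2$ and independent random variables $\varepsilon_n$ with $\mathbf P\{\varepsilon_n=\pm1\}=1/2$. This note is about the size of
$$M(N,\tau)=\mathbf E\,\sup_{t\in\mathbf R}\Big|\sum_{n\in\mathcal E_\tau}\varepsilon_n n^{-\sigma-it}\Big|.$$

As usual, we use Bohr's reduction to several variables. We add one more variable to absorb the modulus. For $1\le j\le\tau$, let $a_j(n)$ be the exponent of $p_j$ in $n$, and **set $a_0(n)=1$**. Write
$$\langle a(n),z\rangle=\sum_{j=0}^\tau a_j(n)z_j,\qquad z\in Z=[-\pi,\pi]^{\tau+1}.$$
Then, for all real coefficients $b_n$,
$$\sup_{t\in\mathbf R}\Big|\sum_{n\in\mathcal E_\tau}b_n n^{-it}\Big|=\max_{z\in Z}\sum_{n\in\mathcal E_\tau}b_n\cos\langle a(n),z\rangle. \tag{1.1}$$
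Indeed, the numbers $\log p_j$ are linearly independent over the rationals. By Kronecker's theorem ([HW], Chapter XXIII), the points $(p_1^{-it},\dots,p_\tau^{-it})$ are therefore dense among the points $(e^{iz_1},\dots,e^{iz_\tau})$. The variable $z_0$ comes from $|w|=\max_{z_0}\operatorname{Re}(e^{iz_0}w)$.

For $\tau=\pi(N)$, the order of $M(N,\tau)$ is $N^{1-\sigma}/\log N$. This is due to Halász when $\sigma=0$ and to Queffélec in general; see [Q]. Lifshits and Weber ([LW1], Theorem 1.1) treated all $\tau$. They obtained the lower bound (1.4) below and the upper bound
$$M(N,\tau)\le C_\sigma\begin{cases}N^{1/2-\sigma}\tau^{1/2}(\log N)^{-1/2},& \tau\ge N^{1/2},\\[2pt] N^{3/4-\sigma}(\log N)^{-1/2},& N^{1/2}/\log N\le\tau\le N^{1/2},\\[2pt] N^{1/2-\sigma}\tau^{1/2},& \tau\le N^{1/2}/\log N.\end{cases} \tag{1.2}$$
Their proof splits the polynomial according to the size of $P^+(n)$ and passes to Gaussian processes. One part is handled by Slepian's lemma and the other by Dudley's entropy theorem. The splitting point is then optimized in three ranges. In [LW2] they extended the method to weighted sums.

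The simplest earlier proof known to us, and the closest to ours, is Weber's ([W], Theorem 2). He replaces the entropy computation by a second use of Slepian's lemma, which compares the small-prime part with a linear Gaussian process. This improves (1.2), giving for instance $C_\sigma N^{1/2-\sigma}(\tau\log\log\tau/\log\tau)^{1/2}$ for small $\tau$. The splitting, the estimates of Gaussian increments and the three ranges remain.

We need none of these steps. Apart from (1.1), the only outside fact in the proof of Theorem 1.1 is Chebyshev's estimate $p_j\asymp j\log 2j$ ([HW], Theorem 9).

Let $\Psi(x,y)$ count the integers $1\le m\le x$ with $P^+(m)\le y$. Put $\Psi^*(x,y)=\Psi(x,y)/x$ and $\nu=\lceil\tau/2\rceil$. The positive constants $c,C$ are absolute unless they carry subscripts, and may change from line to line.

**Theorem 1.1.** *Let $0\le\sigma<1/2$, $N\ge2$ and $1\le\tau\le\pi(N)$.*

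*a) Upper bound. We have*
$$M(N,\tau)\le C_\sigma\,N^{1/2-\sigma}\Big(\frac{\tau}{\log2\tau}\Big)^{1/2}. \tag{1.3}$$

*b) Lower bound. If $\tau\ge2$, then*
$$M(N,\tau)\ge c\,N^{1/2-\sigma}\Big(\frac{\tau}{\log\tau}\Big)^{1/2}\Psi^*\Big(\frac N{p_\tau},p_\nu\Big)^{1/2}. \tag{1.4}$$

**Comparison with [LW1].** The third line of (1.2) is immediate from (1.3). If $\tau\ge N^{1/2}/\log N$, then $2\tau\ge N^{1/4}$, so $\log2\tau\ge\frac14\log N$. This gives the first line, and also the second, where $\tau^{1/2}\le N^{1/4}$.

The lower bound in [LW1] is written with $p_{\tau/2}$, and its $\Psi$ does not count $m=1$. Rounding $\tau/2$ upwards and counting $m=1$ can only strengthen it. Thus Theorem 1.1 contains both parts of their theorem.

**Sharpness of the result.** If $\tau\ge N^\eta$ for a fixed $\eta>0$, Dickman's theorem bounds the factor $\Psi^*$ in (1.4) from below. So (1.3) and (1.4) have the same order, whereas the bounds of [LW1] matched only for $\tau\ge N^{1/2}$.

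For smaller $\tau$, the same proof combined with a theorem of Hildebrand gives the following complement. It is not used in proving Theorem 1.1.

**Theorem 1.2.** *Let $0\le\sigma<1/2$, $N\ge3$ and $2\le\tau\le\pi(N)$, and put*
$$B=N^{1/2-\sigma}\Big(\frac{\tau}{\log\tau}\Big)^{1/2}\Psi^*\Big(\frac N{p_\tau},p_\tau\Big)^{1/2}.$$

*a) If $\log\tau\ge(\log\log N)^2$, then $M(N,\tau)\le C_\sigma B$.*

*b) If $\eta>0$ and $\log\tau\ge\eta(\log N\log\log N)^{1/2}$, then $c_{\sigma,\eta}B\le M(N,\tau)\le C_{\sigma,\eta}B$.*

Part a) sharpens the upper bound of Theorem 1.2 in [LW1]. That bound lacks the factor $(\log\tau)^{-1/2}$ and has $N/p_\tau^2$ in place of $N/p_\tau$.

## 2. Proof of the upper bound in Theorem 1.1

The idea is to delete the cosine in (1.1). What is left is linear in $z$, so its maximum over the cube $Z$ is a sum with one term for each coordinate.

The deletion is justified by Talagrand's contraction lemma ([LT], Theorem 4.12). We include the standard proof of its one-sided form (see [SB], Lemma 26.9). This lemma differs from the contraction principle in [LW1] and [W], which serves there to replace signs by Gaussian variables. Using it to reduce to a linear class is routine in learning theory ([SB], Chapter 26), but we have not seen it applied to the present problem.

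**Lemma 2.1.** *Let $(f_n)$ and $(g_n)$ be finite families of bounded real functions on a set $Z$. Suppose that $|f_n(z)-f_n(z')|\le|g_n(z)-g_n(z')|$ for all $n,z,z'$. Then*
$$\mathbf E\sup_{z\in Z}\sum_n\varepsilon_nf_n(z)\le\mathbf E\sup_{z\in Z}\sum_n\varepsilon_ng_n(z).$$

*Proof.* For bounded real functions $h,f$ and a single random sign $\varepsilon$,
$$\begin{aligned}2\,\mathbf E\sup_z\,[h(z)+\varepsilon f(z)]&=\sup_{z,z'}\,[h(z)+h(z')+f(z)-f(z')]\\&=\sup_{z,z'}\,[h(z)+h(z')+|f(z)-f(z')|],\end{aligned}$$
since $z$ and $z'$ may be exchanged. The last expression does not decrease when $f=f_n$ is replaced by $g_n$. Make this replacement for one $n$ at a time, conditioning on the other signs and letting $h$ be the sum of the other terms. ∎

**Proposition 2.2.** *For arbitrary real numbers $d_n$,*
$$\mathbf E\sup_{t\in\mathbf R}\Big|\sum_{n\in\mathcal E_\tau}\varepsilon_nd_nn^{-it}\Big|\le\pi\sum_{j=0}^\tau\Big(\sum_{n\in\mathcal E_\tau}d_n^2\,a_j(n)^2\Big)^{1/2}.$$

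*Proof.* The cosine is 1-Lipschitz, so Lemma 2.1 applies to $f_n(z)=d_n\cos\langle a(n),z\rangle$ and $g_n(z)=d_n\langle a(n),z\rangle$. By (1.1), the left-hand side is therefore at most
$$\mathbf E\max_{z\in Z}\sum_{j=0}^\tau z_j\sum_{n\in\mathcal E_\tau}\varepsilon_nd_na_j(n)=\pi\sum_{j=0}^\tau\mathbf E\Big|\sum_{n\in\mathcal E_\tau}\varepsilon_nd_na_j(n)\Big|.$$
Apply $\mathbf E|S|\le(\mathbf ES^2)^{1/2}$ to each term. ∎

*Proof of (1.3).* Take $d_n=n^{-\sigma}$, and put
$$V_j=\sum_{n\in\mathcal E_\tau}n^{-2\sigma}a_j(n)^2,\qquad T(x)=\sum_{m\le x,\ P^+(m)\le p_\tau}m^{-2\sigma}.$$
Writing $n=p_j^km$ when $a_j(n)=k$, we get
$$V_0\le T(N),\qquad V_j\le\sum_{k\ge1}k^2p_j^{-2k\sigma}\,T(N/p_j^k)\quad(1\le j\le\tau). \tag{2.1}$$
Now $T(x)\le\int_0^xu^{-2\sigma}du=x^{1-2\sigma}/(1-2\sigma)$, and $\sum_{k\ge1}k^2p^{-k}\le12/p$ for $p\ge2$. Hence $V_0\le C_\sigma N^{1-2\sigma}$ and $V_j\le C_\sigma N^{1-2\sigma}/p_j$. Proposition 2.2 gives
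$$M(N,\tau)\le C_\sigma N^{1/2-\sigma}\Big(1+\sum_{j=1}^\tau p_j^{-1/2}\Big).$$
Finally, by Chebyshev's estimate,
$$1+\sum_{j=1}^\tau p_j^{-1/2}\le C\sum_{j=1}^\tau(j\log2j)^{-1/2}\le C\Big(\frac\tau{\log2\tau}\Big)^{1/2}. \tag{2.2}$$
In the last step, the terms with $j\le\sqrt\tau$ contribute $O(\tau^{1/4})$, and the others have $\log2j\ge\frac12\log2\tau$. ∎

## 3. Proof of the lower bound in Theorem 1.1

The construction is that of [LW1], Section 3. We shorten the argument by evaluating the polynomial at one random point.

For $\nu<j\le\tau$, put
$$\mathcal L_j=\{p_jm:\ m\le N/p_\tau,\ P^+(m)\le p_\nu\},\qquad S_j=\sum_{n\in\mathcal L_j}\varepsilon_nn^{-\sigma}.$$
The sets $\mathcal L_j$ are disjoint subsets of $\mathcal E_\tau$, each with $\Psi(N/p_\tau,p_\nu)$ elements. Define $z\in Z$ by $z_j=\pi$ if $j>\nu$ and $S_j<0$, and $z_j=0$ otherwise. For $n\in\mathcal L_j$ we have $\langle a(n),z\rangle=z_j$, so
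$$\sum_{n\in\mathcal E_\tau}\varepsilon_nn^{-\sigma}\cos\langle a(n),z\rangle=\sum_{\nu<j\le\tau}|S_j|+\sum_{n\in\mathcal E_\tau\setminus\bigcup_j\mathcal L_j}\varepsilon_nn^{-\sigma}\cos\langle a(n),z\rangle.$$
The signs in the last sum are independent of $z$, so that sum has mean zero. By (1.1), $M(N,\tau)\ge\sum_j\mathbf E|S_j|$.

Any sum $S=\sum\varepsilon_nd_n$ with real $d_n$ satisfies $\mathbf ES^4\le3(\mathbf ES^2)^2$, as one sees by expanding. Together with Hölder's inequality $(\mathbf ES^2)^3\le(\mathbf E|S|)^2\,\mathbf ES^4$, this gives Khintchine's bound $\mathbf E|S|\ge(\mathbf ES^2/3)^{1/2}$. Since $n^{-\sigma}\ge N^{-\sigma}$, we obtain
$$M(N,\tau)\ge\frac{\tau-\nu}{\sqrt3}\,N^{-\sigma}\Big(\frac N{p_\tau}\Big)^{1/2}\Psi^*\Big(\frac N{p_\tau},p_\nu\Big)^{1/2}.$$
For $\tau\ge2$ we have $\tau-\nu\ge\tau/3$ and $p_\tau\le C\tau\log\tau$, and (1.4) follows. ∎

Theorem 1.1 is now completely proved.

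## 4. Proof of Theorem 1.2

Since $B>0$, we may assume that $N$ is large in terms of $\sigma$ and, in part b), of $\eta$. The hypothesis of b) then implies that of a).

*Step 1. Facts about smooth numbers.* Let $\rho$ be Dickman's function. It is positive, continuous and nonincreasing, equals $1$ on $[0,1]$, and satisfies $-\rho'(u)/\rho(u)\le C\log(u+1)$ for $u>1$ (see [HT], Section 2). Hence
$$1\le\frac{\rho(v)}{\rho(w)}\le\exp\{C(w-v)\log\log N\}\qquad(0\le v\le w\le\log N). \tag{4.1}$$
Hildebrand's theorem [Hi] states that, for fixed $\theta>5/3$ and $u=\log x/\log y$,
$$\Psi^*(x,y)=\rho(u)\Big(1+O_\theta\Big(\frac{\log(u+1)}{\log y}\Big)\Big)$$
uniformly for $x\ge3$ and $\exp\{(\log\log x)^\theta\}\le y\le x$. Take $\theta=11/6$, and note that $p_\nu\ge\tau/2$ and that $\Psi(x,y)=\lfloor x\rfloor$ for $x\le y$. It follows that
$$\Psi^*(x,y)\asymp\rho\Big(\frac{\log x}{\log y}\Big)\qquad(1\le x\le N,\ \ y\in\{p_\nu,p_\tau\}). \tag{4.2}$$

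*Step 2. The upper bound.* Only the estimate of $T$ in Section 2 needs to change. Put $r(x)=\rho(\log x/\log p_\tau)$ and $\delta=1/2-\sigma$. Since $\log p_\tau\ge(\log\log N)^2$ and $N$ is large, (4.1) gives
$$r(x/d)\le d^{\delta}r(x)\qquad(1\le d\le x\le N).$$
Split $T(x)$ into the ranges $x/2^{l+1}<m\le x/2^l$, with $l\ge0$ and $2^l\le x$. By (4.2), for $1\le x\le N$,
$$T(x)\le C\sum_l\Big(\frac x{2^l}\Big)^{1-2\sigma}2^{l\delta}\,r(x)\le C_\sigma x^{1-2\sigma}r(x).$$
We have $r(N)\le r(N/p_\tau)$. For $j\le\tau$ and $p_j^k\le N$, we also have
$$r(N/p_j^k)\le p_j^{(k-1)/2}r(N/p_j)\le p_j^{(k-1)/2}r(N/p_\tau).$$
The series $\sum_kk^22^{-(k-1)/2}$ converges, so (2.1) yields
$$V_0\le C_\sigma N^{1-2\sigma}r(N/p_\tau),\qquad V_j\le C_\sigma N^{1-2\sigma}r(N/p_\tau)/p_j\quad(1\le j\le\tau).$$
Part a) follows from Proposition 2.2, (2.2) and (4.2).

*Step 3. The lower bound.* Put $v=\log(N/p_\tau)/\log p_\tau$ and $w=\log(N/p_\tau)/\log p_\nu$. Chebyshev's estimate gives $p_\tau\le Cp_\nu$, so under the hypothesis of b),
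$$0\le w-v\le\frac{C\log N}{(\log\tau)^2}\le\frac{C}{\eta^2\log\log N}.$$
By (4.1) and (4.2), $\Psi^*(N/p_\tau,p_\nu)\ge c_\eta\Psi^*(N/p_\tau,p_\tau)$. Inserting this in (1.4) proves part b). ∎
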